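\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\def\mr{\mathbb R}
\def\p{\partial}
\def\mca{\mathcal A}
\def\mcb{\mathcal B}
\def\mch{\mathcal H}
\def\mci{\mathcal I}
\def\mcj{\mathcal J}
\def\mck{\mathcal K}
\def\mcm{\mathcal M}
\def\mcq{\mathcal Q}
\def\mcr{\mathcal R}
\def\mcu{\mathcal U}
\def\mcv{\mathcal V}
\def\mcw{\mathcal W}
\def\mcy{\mathcal Y}
\def\one{\mathbf 1}
\def\eps{\varepsilon}
\def\loc{\mathrm{loc}}

\begin{document}
\title{Triple Interactions of Bounded Semilinear Conormal Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the principal symbol of the wave created by three transversal conormal waves in a bounded solution of $Pu=f(y,u)$. The formula known for waves of order $m<-\frac12(n+7)$ holds in every dimension for all orders $m<-1$, and this range is optimal. For jump discontinuities, a third difference of $f$ replaces its third derivative. For quadratic nonlinearities the formula gives zero, and we show that a new wave is still created, exactly two orders weaker.
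\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Three transversal conormal waves that meet in a solution of a semilinear wave equation $Pu=f(y,u)$ can create a fourth one. It travels on the characteristic hypersurface $\mcq$ issuing from the submanifold $\Gamma$ common to the three fronts. We compute the order and principal symbol of this wave in any number $n\ge3$ of space-time dimensions, assuming only that the solution is bounded.

Bony \cite{Bo1} showed that two waves create no new propagating singularity. For three waves, Melrose and Ritter \cite{MR} and Bony \cite{Bo2} proved that the new singularities lie on $\mcq$ and are conormal; see also \cite{Me,SB0}. Rauch and Reed \cite{RR} and Beals \cite{Be} gave examples in which they do occur. S\'a Barreto and Wang \cite{SW} expressed the principal symbol in terms of $\p_u^3f$ when $n=3$, $f$ is a polynomial in $u$, and the incoming waves have symbols of order $m<-\frac52$. S\'a Barreto \cite[Theorem 3.1]{SB} treated all $n$ and all smooth $f$, for $m<-\frac12(n+7)$. A wave of order $m$ behaves like $|x|^{-m-1}$, so the last condition asks for more than $\frac12(n+5)$ derivatives. Neither theorem produces a singularity where $\p_u^3f$ vanishes, which leaves out every quadratic equation.

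We prove the formula for all $m<-1$, that is, for waves with any positive H\"older exponent. The three orders may be different. At $m=-1$ the formula is false, and we find its replacement, which covers all bounded conormal waves. We also settle the quadratic case.

Triple interactions have been used in inverse problems since the work of Kurylev, Lassas and Uhlmann \cite{KLU}; see for instance \cite{CLZ,HUZ,LUW}. There one differentiates the solution with respect to the amplitudes of the waves and studies the resulting linear equations. The results below concern a single solution of the nonlinear equation, which need not be small.

\section{The Framework and Some Examples}\label{frame}

Let $\Omega\subset\mr^n$ be open. Let $P$ be a second order operator with real $C^\infty$ coefficients and principal part $\sum g^{ik}\p_i\p_k$, where $g$ has signature $(+,-,\dots,-)$. We assume that $(\Omega,g)$ is globally hyperbolic, with Cauchy time function $t$. We write $E_+$ for the forward fundamental solution, and $J^\pm$, $I^\pm$ for causal and chronological futures and pasts.

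The fronts are $\Sigma_j=\{\varphi_j=0\}$, $j=1,2,3$, with $\varphi_j\in C^\infty(\Omega)$. Along $\Sigma_j$ the covector $d\varphi_j$ is null and is positive on future timelike vectors. On $\Gamma=\Sigma_1\cap\Sigma_2\cap\Sigma_3$ the three differentials are independent. These causality assumptions ensure that no wave created elsewhere on $\Gamma$ arrives at a given point of $\Gamma$.

For a hypersurface $\Sigma$ we set
\[
\mci^a(\Sigma)=I^{-a-\frac12-\frac n4}(\Omega,\Sigma),
\]
in the notation of \cite[\S18.2]{Ho}. These distributions have symbols of order $-a-1$. For $a\neq0$ put $\mcb^a(\Sigma)=\mci^a(\Sigma)$. Let $\mcb^0(\Sigma)\subset\mci^0(\Sigma)$ consist of the functions that are locally bounded, together with all their iterated derivatives along vector fields tangent to $\Sigma$. The incoming waves are real and satisfy
\[
Pv_j=0,\qquad v_j\in\mcb^{\alpha_j}(\Sigma_j),\qquad \alpha_j=-m_j-1\ge0 .
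\]
For $m_j<-1$ this is the usual condition $v_j\in I^{m_j-\frac n4+\frac12}(\Omega,\Sigma_j)$. Let $f\in C^\infty(\Omega\times\mr)$ be real and vanish for $t<-1$. We study real solutions $u\in L^\infty_{\loc}(\Omega)$ of
\begin{equation}\label{eq}
Pu=f(y,u),\qquad u=v:=v_1+v_2+v_3\ \text{ for }t<-1 .
\end{equation}
Proposition \ref{exist} shows that such solutions exist, in every dimension and for all $m_j\le-1$.

Near $q\in\Gamma$ we use \emph{adapted coordinates} $y=(y',y'')$, $y'=(y_1,y_2,y_3)$. This means that $y_j$ is a positive multiple of $\varphi_j$ and
\begin{equation}\label{nf}
P=\sum_{j<k\le3}b_{jk}\p_j\p_k+\sum_{k\ge4}L_k\p_k+L,\qquad b_{jk}=1\text{ on }\Gamma .
\end{equation}
Here and below, $L$ denotes first order operators. Coordinates of this type were used in \cite{SB,SW}. To obtain them, choose $c_j>0$ with $2c_jc_kg^{-1}(d\varphi_j,d\varphi_k)=1$ on $\Gamma$ for $j\ne k$. Then solve the eikonal equation with data $y_j=c_j\varphi_j$ on the spacelike hypersurface $\{\varphi_1+\varphi_2+\varphi_3=0\}$, taking the root with $dy_j=c_jd\varphi_j$ at $q$.

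By \eqref{nf}, $\Gamma$ is spacelike. Near $q$ define $\Theta(\exp\xi)=g(\xi,\xi)$ for $\xi$ normal to $\Gamma$. Then $\mcq$ is the future half of $\{\Theta=0\}$. Its null geodesics start from the covectors $\eta'\in N^*\Gamma$ with
\begin{equation}\label{null}
\eta_1\eta_2+\eta_1\eta_3+\eta_2\eta_3=0 .
\end{equation}
Those with $\eta_1\eta_2\eta_3=0$ lie in one of the fronts. The others do not meet the fronts again near $q$, as the normal form \eqref{cone} shows.

Two examples limit what can be true. In both, $P=\p_1\p_2+\p_1\p_3+\p_2\p_3-\Delta_{y''}$, $H$ is the Heaviside function, and $\mcy$ is a cutoff equal to one near $q$.

In the first, $v_j=2\pi H(y_j)$ and $f=\mcy\sin u$. Then $u=v$ solves \eqref{eq}. The waves are elliptic of order $-1$ and $(\p_u^3f)(y,u)=-1$ near $q$, but no new wave appears.

In the second, $k$ is a positive integer, $v_j=y_j^kH(y_j)$, and
\[
f=\mcy\prod_{I\subset\{1,2,3\}}\Big(u-\sum_{j\in I}y_j^k\Big).
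\]
Again $u=v$ is a solution. So continuous elliptic waves can cross without creating anything, even though $\p_u^8f\ne0$.

\section{Statements of the Main Results}

Fix $q\in\Gamma$ and adapted coordinates. Let $\psi\in C_0^\infty$ equal one near $q$ and have support sufficiently close to $q$. Let $\Omega_q$ be a sufficiently small neighborhood of $q$. We write
\[
\mu=m_1+m_2+m_3-\tfrac n4,\qquad I^l=I^l\big(\Omega_q\setminus(\Sigma_1\cup\Sigma_2\cup\Sigma_3),\mcq\big).
\]

\begin{theorem}\label{main}
Let $m_1,m_2,m_3<-1$ and let $u\in L^\infty_{\loc}$ solve \eqref{eq}. Then $u$ has a limit $u_\Gamma(y'')$ at $\Gamma$ along past timelike directions, and $u_\Gamma$ is smooth. With $c=(\p_u^3f)(0,y'',u_\Gamma)$,
\begin{equation}\label{formula}
u\in I^\mu,\qquad u-E_+(\psi\,c\,v_1v_2v_3)\in I^{\mu-\kappa}.
\end{equation}
Here $\kappa=\min\{1,\alpha_1,\alpha_2,\alpha_3\}$, unless the smallest $\alpha_j$ equals one, in which case $\kappa$ is any number less than one. If the $v_j$ are elliptic at $q$ and $c(q)\ne0$, then $u$ is an elliptic element of $I^\mu$.
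\end{theorem}

For $m_1=m_2=m_3<-\frac12(n+7)$ we have $\kappa=1$, which is the conclusion of \cite[Theorem 3.1]{SB}. By the first example of Section \ref{frame}, the condition $m_j<-1$ cannot be weakened.

The next theorem includes the endpoint. Let $\nu_j(y_j,y'')$ be the restriction of $v_j$ to the set where the other two components of $y'$ vanish.

\begin{theorem}\label{bounded}
Let $m_1,m_2,m_3\le-1$ and let $u\in L^\infty_{\loc}$ solve \eqref{eq}. Then $u-v$ has a smooth limit $h(y'')$ at $\Gamma$ along past timelike directions, and
\begin{equation}\label{formula2}
u\in I^\mu,\qquad u-E_+\big(\psi f(0,y'',h+\nu_1+\nu_2+\nu_3)\big)\in I^{\mu-\kappa}.
\end{equation}
Here $\kappa=1$ if all $m_j<-1$, and $\kappa$ is any number less than one otherwise.

Suppose moreover that each $v_j$ is the sum of $J_jH(y_j)$, with $J_j$ smooth, and a conormal distribution whose symbol has order less than $-1$. Then the conclusions of Theorem \ref{main} hold for some $\kappa>0$, with
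\begin{equation}\label{cjump}
c=\int_{[0,1]^3}(\p_u^3f)(0,y'',u_\Gamma+s_1J_1+s_2J_2+s_3J_3)\,ds,
\end{equation}
where the $J_j$ are evaluated on $\Gamma$.
\end{theorem}

For three jumps, $J_1J_2J_3c$ is the third difference of $f$ at $u_\Gamma$ with steps $J_1,J_2,J_3$.

\begin{theorem}\label{quad}
In the setting of Theorem \ref{main}, suppose that $\p_u^3f$ vanishes near $(q,u_\Gamma(q))$. Put $c_2=(\p_u^2f)(0,y'',u_\Gamma)$ and $\tilde\nu_j=\int_0^{y_j}\nu_j\,dy_j$. Then
\[
u\in I^{\mu-2},\qquad u-E_+\big(\psi\,c_2^2\,(\nu_1\tilde\nu_2\tilde\nu_3+\tilde\nu_1\nu_2\tilde\nu_3+\tilde\nu_1\tilde\nu_2\nu_3)\big)\in I^{\mu-3}.
\]
If the $v_j$ are elliptic at $q$ and $c_2(q)\neq0$, then $u$ is an elliptic element of $I^{\mu-2}$.
\end{theorem}

We add some comments.
\begin{enumerate}
\item The value of $\kappa$ in Theorem \ref{main} is optimal when $\min\alpha_j\le1$. Take $P$ as in the examples and $f=\eps\mcy u^4$. Let $v_j=y_j^{\alpha_j}H(y_j)$, with $\alpha_1<\min\{1,\alpha_2,\alpha_3\}$. By \eqref{formula2}, the remainder in \eqref{formula} has leading part $12\eps E_+(\psi v_1^2v_2v_3)$, which has order exactly $\mu-\alpha_1$. If instead $v_1=y_1\log|y_1|$ and $\alpha_2,\alpha_3>1$, the symbol of this term contains a logarithm, and $\kappa=1$ fails.
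\item Suppose that near $q$, $f$ is a real analytic function of $u$ alone and is not affine. Then three continuous elliptic waves always create a fourth, except possibly when $f$ is not quadratic and $u_\Gamma(q)$ is one of the isolated zeros of $f'''$.
\item The symbol in Theorem \ref{quad} also occurs in the third linearization of a quadratic equation. Hintz, Uhlmann and Zhai \cite{HUZ} showed that it is nonzero for suitable nearly parallel waves.
\item We do not classify the remaining degenerate cases. The second example shows that some of them produce no wave. As in \cite{SB}, we do not compute the symbol where $\mcq$ touches the fronts.
\end{enumerate}

\section{Outline of the Proofs}

We follow \cite{Be,SB,SW} in isolating the part of $f(y,u)$ that involves all three waves. Those works do this with Sobolev spaces of mixed smoothness, whose algebra properties restrict $m$. We expand $u$ at $\Gamma$ instead. Put $r=|y'|$ and $|\alpha|=\alpha_1+\alpha_2+\alpha_3$.

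\smallskip\noindent{\bf Claim 1.} The solution is conormal to the fronts and to $\mcq$, uniformly up to $\Gamma$.

\smallskip\noindent{\bf Claim 2.} We can write $u=U+w$, where each term of $U$ is singular on at most two fronts, and $w$ has size $r^\gamma$ for any prescribed $\gamma<|\alpha|+2$.

\smallskip\noindent{\bf Claim 3.} On $\mcq$, the difference $u-E_+f(y,U)$ is one order smoother than $u$.

\smallskip
Claim 1 is a version of the theorem of Melrose and Ritter \cite{MR}. We prove the form we need, by their method, in the appendix. For Claim 2 the main observation is that pointwise information on $w$ is needed only in the past of $\Gamma$. There the three fronts are disjoint, and elsewhere an $L^2$ bound is enough. Claim 3 comes from a transport equation along $\mcq$, integrated from $\Gamma$. The theorems then reduce to computing the explicit function $f(y,U)$ modulo an ideal.

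\section{Spaces of Distributions}

Put $\tau=y_1+y_2+y_3$ and $|y'|_\perp=(6r^2-2\tau^2)^{1/2}$. This is a seminorm, and by \eqref{nf} the causal vectors at $\Gamma$ project onto the cone $|y'|_\perp\le|\tau|$. Let $N$ be a small causally convex neighborhood of $q$, inside a coordinate box where $r<1$. We may assume that
\begin{equation}\label{speed}
|\dot y'|_\perp\le\tfrac54\dot\tau,\qquad|\dot y''|\le C\dot\tau
\end{equation}
along future causal curves in $N$. For $\frac12\le\theta\le\frac34$ the cones
\[
D_\theta=\{\tau+\theta|y'|_\perp<0\}
\]
are then past sets in $N$. They contain the backward half of $\{\Theta=0\}\setminus\Gamma$. The fronts are disjoint in $D_\theta$, because $|y'|_\perp=2|\tau|$ on the coordinate axes.

We work on an open set $M$ with $q\in M\subset N$ and $J^-(M)\cap N=M$. All spaces are local on $M$. In this section $E_+$ is applied to functions on $M$ that vanish outside a compact subset of $N$. By finite speed of propagation, we may assume in the proofs that they have compact support in $M$. If $G$ is supported in $\{\tau\ge-\rho\}$, the energy estimate gives, on compact subsets of $M$,
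\begin{equation}\label{energy}
\|E_+G\|_{L^2(\tau\le\rho)}+\rho\|\nabla E_+G\|_{L^2(\tau\le\rho)}\le C\rho^2\|G\|_{L^2}.
\end{equation}

We also use the commutator method of \cite{Bo1,MR}. Suppose that a finite set $\mcu$ of smooth vector fields satisfies
\begin{equation}\label{complete}
[P,V]=c_VP+\sum_{V'\in\mcu}L_{VV'}V'+L_V,\qquad V\in\mcu .
\end{equation}
Then the $\mcu$-derivatives of $E_+G$ of order at most $k$ solve a system with principal part $P\,\mathrm{Id}$. They therefore lie in $H^1$ if the corresponding derivatives of $G$ lie in $L^2$.

\subsection{Conormal Functions of One Variable}

Here functions of $x\in\mr$ take values in a Fr\'echet space, which will hold the other variables. The space $\mci^a$ is defined by $\widehat{\chi\phi}\in S^{-a-1}$ for all $\chi\in C_0^\infty$. For $a>-1$, let $\mca^a$ consist of the functions with $(x\p_x)^k\phi=O(|x|^a)$ locally, for all $k$. Thus $\mcb^0=\mca^0$ and $\mcb^a=\mci^a$ otherwise. We set $\mcb^\infty=C^\infty$.

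For $\phi\in\mcb^a$, $a\ge0$, let $T\phi$ be its Taylor polynomial of degree less than $a$ at $0$, with $T=0$ if $a=0$. Let $R=1-T$. The use of this splitting for conormal waves goes back to Rauch and Reed and to Piriou \cite{Pi}. If $a$ is a positive integer, $a^-$ denotes any slightly smaller number. Otherwise $a^-=a$.

\begin{lemma}\label{onevar}
We have $\mca^a\subset\mci^a$ for $a>-1$. For $a\ge0$ we have $x\mcb^a\subset\mcb^{a+1}$ and $R\mcb^a\subset\mca^{a^-}$. Moreover, for $\phi\in\mcb^a$, the following bounds hold in $\mcb^a$:
\[
(R\phi)(\delta\,\cdot)=O(\delta^{a^-})\ \text{ for }\delta\le1,\qquad (R\phi)(\delta\,\cdot)=O(\delta^{a})\ \text{ for }\delta\ge1 .
\]
The last bound requires $\phi$ to have compact support. All bounds are uniform on bounded sets.
\end{lemma}

\begin{proof}
We may assume that $\phi$ has compact support. If $\phi\in\mca^a$, then $\phi=\sum\rho^a\phi_\rho(x/\rho)$ over dyadic $\rho\le C$, with $\phi_\rho$ bounded in $C_0^\infty$. Hence $\hat\phi=\sum\rho^{a+1}\hat\phi_\rho(\rho\xi)\in S^{-a-1}$. The remaining assertions are immediate for $a=0$, so let $a>0$. Multiplication by $x$ differentiates the symbol.

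The Fourier transform of $\phi(\delta\,\cdot)$ is $\delta^{-1}\hat\phi(\xi/\delta)$. For $\delta\ge1$ it is $O(\delta^a)$ in $S^{-a-1}$. For $\delta\le1$ the same is true of its part in $|\xi|\ge1$. The part in $|\xi|\le2$ defines a smooth function whose derivatives of order $k\ge a$ are bounded by
\[
C\delta^k\int_{|\xi|\le2/\delta}\langle\xi\rangle^{k-a-1}d\xi\le C\delta^{a^-}.
\]
Since $R$ commutes with dilations, Taylor's formula gives the scaling bounds. Evaluating them near $|x|=1$ gives $R\phi\in\mca^{a^-}$.
\end{proof}

\subsection{Product-Type Spaces and Remainders}

\begin{definition}
Let $a=(a_1,a_2,a_3)\in(-\frac12,\infty]^3$.
\begin{enumerate}
\item $\mcb^a$ is obtained locally by starting from $C^\infty$ in $y''$ and applying the vector-valued construction $\mcb^{a_j}$ in $y_j$, for $j=1,2,3$.
\item $\mck^a=\mcb^{\infty,a_2,a_3}+\mcb^{a_1,\infty,a_3}+\mcb^{a_1,a_2,\infty}$.
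\item $w\in\mcr^{a,\gamma}$ if there is $\theta\in(\frac12,\frac34)$ such that, for each $\chi\in C_0^\infty(M)$, the family
\[
\rho^{-\gamma}(\chi w)(\rho z,y''),\qquad0<\rho\le1,
\]
is bounded in $L^2_{\loc}(\{z\ne0\})$ and in $\mcb^a(D_\theta)$.
\end{enumerate}
\end{definition}

Each one-variable space is defined by uniform bounds on a family of linear functionals. So the order of the variables is immaterial, and Lemma \ref{onevar} can be applied in one variable at a time. Note that $\mcb^{a_1,\infty,\infty}=\mcb^{a_1}(\Sigma_1)$. If $G\in\mcb^a$ has compact support, its Fourier transform in $y'$ satisfies
\begin{equation}\label{symbol}
|\p_{\eta'}^\beta\p_{y''}^{\beta'}\hat G(\eta',y'')|\le C\prod_{j=1}^3\langle\eta_j\rangle^{-a_j-1-\beta_j}.
\end{equation}
This characterizes $\mcb^a$ when no $a_j$ is zero. We write $|a|=a_1+a_2+a_3$, $\one=(1,1,1)$, and $e_j$ for the unit vectors.

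\begin{prop}\label{algebra}
Let $a\in[0,\infty]^3$.
\begin{enumerate}
\item[(i)] A smooth function of $y$ and of finitely many real elements of $\mcb^a$ belongs to $\mcb^a$. Bounded sets are mapped to bounded sets.
\item[(ii)] Let $0<\kappa\le1$, with $\kappa<1$ if $a_j=0$. On a coordinate box, the elements of $\mcb^{a+\kappa e_j}$ that vanish on $\Sigma_j$ form an ideal $\mcm_j$ of $\mcb^a$.
\item[(iii)] We have $\mcb^a\subset\mcr^{a,0}$, and $\mcb^a\subset\mck^a+\mcr^{a,\gamma}$ for all $\gamma<|a|$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We add one variable at a time, assuming the assertion for the space of values. For the exponents $0$ and $\infty$ it follows from the chain rule. For another exponent $b$, and a smooth function $\Psi$, write
\[
\Psi(\phi)=\Psi(T\phi)+\Psi'(T\phi)R\phi+\int_0^1(1-s)\Psi''(T\phi+sR\phi)(R\phi,R\phi)\,ds .
\]
The first term is smooth in the new variable. The second is a smooth multiple of an element of $\mcb^b$. By the chain rule, the third lies in $\mca^{2b^-}\subset\mcb^b$.

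(ii) We work in $x=y_j$, with $b=a_j<\infty$. An element of $\mcm_j$ has the form $\phi=xp+R\phi$, where $p$ is a polynomial and $R$ is taken for the exponent $b+\kappa$. For $\phi_1\in\mcb^b$,
\[
\phi\phi_1=xp\phi_1+(R\phi)T\phi_1+(R\phi)(R\phi_1).
\]
The first two terms lie in $\mcb^{b+\kappa}$. The last lies in $\mca^{b+\kappa}$, because $(b+\kappa)^-+b^-\ge b+\kappa$. All three vanish at $x=0$.

(iii) We may assume that $\phi\in\mcb^a$ has compact support. By Lemma \ref{onevar}, $\phi(\rho z,y'')$ is bounded in $\mcb^a$, which is the first assertion. For the second we may assume that the $a_j$ are finite. Let $T_j,R_j$ act in $y_j$. Then $(R_1R_2R_3\phi)(\rho z,y'')=O(\rho^\gamma)$ in $\mcb^a$. The rest of $\phi$ is $(T_1+R_1T_2+R_1R_2T_3)\phi$, which lies in $\mck^a$.
\end{proof}

\subsection{Mapping Properties of the Fundamental Solution}

Let $P_\rho$ denote $\rho^2P$ written in the variables $(z,y'')$, where $y'=\rho z$. Let $E_\rho$ be its forward fundamental solution.

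\begin{prop}\label{two}
For $a_1,a_2>-\frac12$, $E_+$ maps $\mcb^{a_1,a_2,\infty}$ to $\mcb^{a_1+1,a_2+1,\infty}$. The same holds for $E_\rho$, uniformly in $0<\rho\le1$, on sets where $z$ is bounded and $(\rho z,y'')$ lies in a compact subset of $M$. In particular, $E_+\mck^a\subset\mck^{a+\one}$.
\end{prop}

\begin{proof}
Derivatives $\p_1,\p_2,\p_3$ are taken here with respect to $z$. By \eqref{nf},
\[
\tilde P:=b_{12}^{-1}P_\rho=\p_1\p_2+X_1\p_1+X_2\p_2+X_0 .
\]
The operators $X_1,X_2$ have order one, and $X_0$ has order two, in the fields $Y\in\{\p_3,\rho\p_{y''}\}$. Their coefficients are bounded in $C^\infty$. Let $\mcw=\{z_1\p_1,z_2\p_2,\p_3,\p_{y''}\}$ and $\nabla_\rho=(\p_z,\rho\p_{y''})$. For $Z\in\mcw\cup\{\p_1,\p_2\}$,
\begin{equation}\label{comm}
[\tilde P,Z]=c\tilde P+\sum_YL_YY+L,
\end{equation}
where $L_Y,L$ have order one in $\nabla_\rho$, with uniformly smooth coefficients. The energy estimate for the resulting systems controls $\nabla_\rho$ uniformly in $\rho$.

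For $k=(k_1,k_2)$, let $\mch^k$ consist of the $\phi$ such that $\p_1^{i_1}\p_2^{i_2}\phi$ and all its $\mcw$-derivatives lie in $L^2_{\loc}$ for $i_1\le k_1$, $i_2\le k_2$. We claim that if $G\in\mch^k$ and $\phi=E_\rho G$, then $\phi,\nabla_\rho\phi\in\mch^k$. For $k=0$ this is the commutator method. Suppose it holds for $k$, and let $G\in\mch^{k_1+1,k_2}$. By \eqref{comm}, $\tilde P\p_1\phi\in\mch^k$, so $\nabla_\rho\p_1\phi\in\mch^k$. The second index is raised in the same way, and the claim follows. The equation now gives $\p_1\p_2\phi\in\mch^k$. Thus
\begin{equation}\label{integer}
E_\rho:\mch^{k_1,k_2}\to\mch^{k_1+1,k_2+1}.
\end{equation}

Let $\Delta_\lambda$ localize the frequencies of $z_1,z_2$ to the dyadic sizes $\lambda_1,\lambda_2\ge1$. By Plancherel's theorem and Sobolev's inequality on dyadic blocks, \eqref{symbol} with $a_3=\infty$ is equivalent to
\[
\|\Delta_\lambda WG\|_{L^2}\le C_W\lambda_1^{-a_1-1/2}\lambda_2^{-a_2-1/2}
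\]
for all products $W$ of elements of $\mcw$. Write $G=\sum\chi\Delta_\lambda G$, where $\chi=1$ on the support of $G$. For any cutoff $\chi_1$ and any $k$, \eqref{integer} gives
\[
\|\Delta_{\lambda'}W\chi_1E_\rho\chi\Delta_\lambda G\|_{L^2}\le C\prod_{j=1,2}(\lambda_j')^{-k_j-1}\lambda_j^{k_j-a_j-1/2}.
\]
Choose $k_j=0$ if $\lambda_j\ge\lambda_j'$, and a fixed $k_j>a_j+\frac12$ otherwise. The sum over $\lambda$ is at most $C\prod(\lambda'_j)^{-a_j-3/2}$, as required.
\end{proof}

\begin{prop}\label{remainder}
Let $a\in(-\frac12,\infty)^3$, $\gamma>-1$ and $\gamma'<\gamma+2$. Then
\[
E_+\mcr^{a,\gamma}\subset\sum_{j=1}^3\mci^{a_j+1}(\Sigma_j)+\mcr^{a+\one,\gamma'} .
\]
\end{prop}

\begin{proof}
Let $G\in\mcr^{a,\gamma}$, with cone $D_\theta$, and fix $\theta<\theta'<\frac34$. Using homogeneous and dyadic partitions of unity, write
\[
G=G^++\sum_{j=1}^3\sum_{\rho\le1}\rho^\gamma G_{j,\rho}(y'/\rho,y'').
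\]
Here $G^+$ vanishes in $D_{\theta'}$. The $G_{j,\rho}$ are supported in $\frac12\le|z|\le2$ and are bounded in $\mcb^{a_j}(\Sigma_j)$.

The function $E_+G^+$ vanishes in $D_{\theta'}$. By \eqref{speed}, the past of $\{r\le\sigma\}$ meets the support of $G^+$ only where $r\le C\sigma$. So \eqref{energy} gives $\|E_+G^+\|_{L^2(r\le\sigma)}\le C\sigma^{\gamma+7/2}$. Hence $E_+G^+\in\mcr^{a+\one,\gamma+2}$.

The term with indices $j,\rho$ contributes $\rho^{\gamma+2}(E_\rho G_{j,\rho})(y'/\rho,y'')$. In $\{\tau\le0\}$, the function $E_\rho G_{j,\rho}$ is supported in $|z|\le C$. Choose $\chi(z)\in C_0^\infty$ equal to one on this ball. The contribution of $(1-\chi)E_\rho G_{j,\rho}$ vanishes for $\tau\le0$ and for $r\le\rho$. For $\sigma\ge\rho$, its norm in $L^2(r\le\sigma)$ is at most $C\sigma^2\rho^{\gamma+3/2}$. These contributions therefore also sum to an element of $\mcr^{a+\one,\gamma+2}$.

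It remains to treat
\[
\sum_\rho\rho^{\gamma+2}\phi_\rho(y'/\rho,y''),\qquad\phi_\rho=\chi E_\rho G_{j,\rho}.
\]
Take $j=1$ and $b=a_1+1$. After multiplying by a cutoff in $M$, Proposition \ref{two} shows that the $\phi_\rho$ are bounded in $\mci^b(\Sigma_1)$. We may assume that $\gamma'>0$ and that neither $\gamma'$ nor $\gamma'-b$ is an integer. With $T,R$ acting in $z_1$, let $\Pi\phi$ be the sum of two terms:
\begin{itemize}
\item the Taylor polynomial of $T\phi$ in $z$, of degree less than $\gamma'$;
\item the Taylor polynomial of $R\phi$ in $(z_2,z_3)$, of degree less than $\gamma'-b$.
\end{itemize}
Taylor's formula and Lemma \ref{onevar} give the following bounds in $\mci^b(\Sigma_1)$, uniformly in $\rho$:
\[
(\phi_\rho-\Pi\phi_\rho)(\delta z,y'')=O(\delta^{\gamma'})\ \ (\delta\le1),\qquad(\Pi\phi_\rho)(\delta z,y'')=O(\delta^{\gamma'})\ \ (\delta\ge1).
\]
The second bound shows that $\sum\rho^{\gamma+2}(\Pi\phi_\rho)(y'/\rho,y'')$ converges in $\mci^b(\Sigma_1)$.

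Now evaluate the rest of the sum at $y'=\sigma z$, with $z$ in a compact subset of $\{z\ne0\}$. There $\phi_\rho(\sigma z/\rho,y'')$ vanishes when $\sigma/\rho$ is large. So the two bounds together show that the term with index $\rho$ is $O(\rho^{\gamma+2}(\sigma/\rho)^{\gamma'})$ in $\mci^b(\Sigma_1)$. The sum is $O(\sigma^{\gamma'})$, which proves the proposition.
\end{proof}

We shall use the following result of Melrose and Uhlmann \cite[Proposition 6.6]{MU}; see also \cite[Proposition 2.1]{GU}. If $G\in I^l(\Omega,\Gamma)$ is supported near $q$, then $E_+G\in I^{l-3/2}(\Omega,\mcq)$ near $q$ and away from $\Gamma$. On each bicharacteristic, its principal symbol is that of $G$ at the initial covector times a nonvanishing factor.

\begin{prop}\label{emit}
Let $G\in\mcb^a$, with $a\in[0,\infty)^3$. Near $q$ and away from the fronts, $E_+G\in\mci^{|a|+5/2}(\mcq)$. Its principal symbol over the geodesic with initial covector $(0,y'',\eta',0)$ is a nonvanishing multiple of $\hat G(\eta',y'')$. If $G\in\mck^a$, or if $G$ vanishes near the initial point, then $E_+G$ is smooth near the points of that geodesic outside $\Gamma$.
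\end{prop}

\begin{proof}
The wave front set of $G$ lies in $\{y_j\eta_j=0\ (j=1,2,3),\ \eta''=0\}$. By \eqref{nf}, the null covectors in this set belong to $N^*\Gamma$ or to one of the $N^*\Sigma_j$. By the propagation of singularities theorem, $E_+G$ is smooth outside $\mcq$ and the fronts. Moreover, its singularity at a point of $\mcq$ outside the fronts depends only on the microlocalization of $G$ at the initial covectors $\pm\eta'$. These satisfy $\eta_1\eta_2\eta_3\ne0$. In a conic neighborhood of them, \eqref{symbol} is an ordinary symbol estimate of order $-|a|-3$, and $\hat G$ decays rapidly if $G\in\mck^a$. So we can apply the quoted result with $l=-|a|-\frac32-\frac n4$.
\end{proof}

\subsection{Conormal Regularity up to $\Gamma$}

Let $C_b^\infty$ be the space of functions that are smooth in the polar coordinates $(r,y'/r,y'')$. A \emph{b-vector field} is a $C_b^\infty$ combination of $r\p_{y'}$ and $\p_{y''}$. Let $\mcv$ consist of those tangent to the three fronts and to $\{\Theta=0\}$. Let $\mcv_D$ consist of those on $D_{1/2}$ that are tangent to the fronts.

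We write $\phi\in I_k(\mcv)$ if its $\mcv$-derivatives of order at most $k$, taken outside $\Gamma$, lie in $L^2_{\loc}(M)$. The space $I_k(\mcv_D)$ is defined likewise, with $L^2$ norms over $K\cap D_\theta$ for all $K\Subset M$ and $\theta>\frac12$.

We recall the Gagliardo--Nirenberg inequality for vector fields from \cite{MR}. For compactly supported $\phi\in L^\infty\cap I_k$ and $1\le i\le k$,
\begin{equation}\label{GN}
\|V_1\cdots V_i\phi\|_{L^{2k/i}}\le C\|\phi\|_{L^\infty}^{1-i/k}\|\phi\|_{I_k}^{i/k}.
\end{equation}
It is proved by integration by parts, and the constant depends only on bounds for the divergences of the fields and their derivatives along the fields. It holds for b-vector fields, as one sees by applying it to $(1-\chi(r/\eps))\phi$. By the chain rule and H\"older's inequality, $L^\infty\cap I_k$ is therefore closed under composition with smooth functions.

\begin{prop}\label{conormal}
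If $N$ is small enough, then for all $k\ge0$, $E_+$ maps $I_k(\mcv)$ to $I_{k+1}(\mcv)$, and $I_k(\mcv_D)$ to $I_{k+1}(\mcv_D)$.
\end{prop}

The proof is in the appendix.

\subsection{The Transport Equation on $\mcq$}\label{sector}

Fix a geodesic of $\mcq$ that does not lie in a front. Use an orthonormal frame of the normal bundle of $\Gamma$ to write nearby points as $\exp\xi$. Let $s>0$ be the timelike component of $\xi$. Let $\omega$ denote its base point together with the angle of its spacelike part. Put $x=\Theta/s$. We work in a sector
\[
\{0<s<s_0,\ |x|<\eps s,\ \omega\text{ near }\omega_0\}
\]
on which $|y_j|\ge r/C$ for $j=1,2,3$. There $(x/s,s,\omega)$ are smooth polar coordinates, and $\mcv$ is spanned by $x\p_x$, $s\p_s$ and $\p_\omega$.

By the Gauss lemma, the gradient of $\Theta$ is twice the radial vector field. Hence
\[
g^{-1}(d\Theta,d\Theta)=4\Theta,\qquad g^{-1}(d\Theta,ds)=2s,\qquad g^{-1}(d\Theta,d\omega)=0,
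\]
and so
\[
g^{xx}=(x/s)^2g^{ss},\qquad g^{xs}=2-(x/s)g^{ss},\qquad g^{x\omega}=-(x/s)g^{s\omega}.
\]
On $\{x=0\}$ the coefficient of $\p_x$ in $P$ is $Px=(P\Theta-4)/s$, and $P\Theta=6$ on $\Gamma$. It follows that
\begin{equation}\label{transport}
P=4k^{-1}\p_x\p_sk+s^{-2}Q .
\end{equation}
Here $k(s,\omega)$ is $s^{1/2}$ times a positive smooth function. The operator $Q$ has order two in $x\p_x,s\p_s,\p_\omega$, with coefficients in $C_b^\infty$.

Write $w\in\mcj^{\sigma,\gamma}$ if the family $\rho^{-\gamma}w(\rho x,\rho s,\omega)$, $0<\rho\le1$, is bounded in $\mci^\sigma(\{x=0\})$ on the sector.

\begin{lemma}\label{translemma}
Let $w\in\mcj^{\sigma,\gamma}$, $Pw\in\mcj^{\sigma,\gamma-2}$ and $\sigma<\sigma'\le\sigma+1$. Then $w\in\mcj^{\sigma',\gamma}$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\sigma'<\gamma+\frac12$;
\item[(b)] $\sigma'>\gamma+\frac12$, and $w\in\mci^{\sigma'}(\mcq)$ in the sector, with no uniformity as $s\to0$.
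\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi\in C_0^\infty(-\eps,\eps)$ equal one near $0$, and put
\[
W(\lambda,s,\omega)=k\int e^{-i\lambda x}\chi(x/s)w\,dx .
\]
For every product $Z$ of the fields $\lambda\p_\lambda,s\p_s,\p_\omega$ we have
\begin{equation}\label{W}
|ZW|\le Cs^{\gamma+3/2}\langle s\lambda\rangle^{-\sigma-1}.
\end{equation}
We must prove this with $\sigma'$ in place of $\sigma$, for $s|\lambda|\ge1$. By \eqref{transport}, $k^{-1}\p_x\p_s(k\chi w)\in\mcj^{\sigma,\gamma-2}$. Taking Fourier transforms and dividing by $\lambda$ gives
\[
|Z\p_sW|\le Cs^{\gamma+1/2}(s|\lambda|)^{-\sigma'-1},\qquad s|\lambda|\ge1 .
\]
This settles the products that contain $s\p_s$. For the others we integrate in $s$. In case (a) we start from $s=1/|\lambda|$, where \eqref{W} gives $|ZW|\le C|\lambda|^{-\gamma-3/2}$. In case (b) we start from a fixed $s_1>0$, where $|ZW|\le C|\lambda|^{-\sigma'-1}$. In both cases the initial value and the integral are $O(s^{\gamma+3/2}(s|\lambda|)^{-\sigma'-1})$.
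\end{proof}

\section{The Proofs of the Main Theorems}

Let $u\in L^\infty_{\loc}$ solve \eqref{eq}. Put $F=f(y,u)$, so that $u=v+E_+F$. Fix $\psi_0\in C_0^\infty(N)$ equal to one near $q$.

\subsection{Localization}

\begin{prop}\label{local}
Let $q'\in I^+(q)$ be close enough to $q$, and put $M=N\cap I^-(q')$. Then on $M$,
\begin{equation}\label{loceq}
u=\tilde v+E_+(\psi_0F),\qquad\tilde v-v\in\sum_j\mci^{\alpha_j+1}(\Sigma_j).
\end{equation}
Moreover, $u$ and $F$ belong to $I_k(\mcv)\cap I_k(\mcv_D)$ for every $k$.
\end{prop}

\begin{proof}
A future timelike curve can cross $\Sigma_j$ only from $\varphi_j<0$ to $\varphi_j>0$. So no two points of $\Sigma_j$ are timelike related. Take a causal curve from a point $p\in\Sigma_j$, $p\ne q$, to $q$, and continue it along the generator of $\Sigma_j$. The result must be an unbroken null geodesic, so the curve arrives at $q$ in the direction of that generator. Hence $q$ is the only point of $J^-(q)$ that lies on two fronts.

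Let $O$ be the set of $p$ such that no point of $J^-(p)\cap\{t\ge-1\}$ lies on two fronts. By global hyperbolicity, $O$ is an open past set. It contains $J^-(q)\setminus\{q\}$.

In $O$ we can use the classical theory of a single front \cite{Bo1,Ho,MR}. It says that $E_+$ maps $\mci^a(\Sigma_j)$ to $\mci^{a+1}(\Sigma_j)$. It also says that $E_+$ maps functions with $k$ derivatives tangent to $\Sigma_j$ in $L^2$ to functions with $k$ such derivatives in $H^1$. By \eqref{GN}, a partition of unity and induction on $k$, the second fact gives $u-v\in\sum\mci^{1/2}(\Sigma_j)$ in $O$. We then alternate Proposition \ref{algebra}(i) with the first fact. After finitely many steps, $F\in\sum\mcb^{\alpha_j}(\Sigma_j)$ in $O$.

If $q'$ is close to $q$, compactness shows that $J^-(q')\cap\operatorname{supp}(1-\psi_0)F\subset O$. So \eqref{loceq} holds with $\tilde v=v+E_+((1-\psi_0)F)$. The last assertion follows from \eqref{loceq} by induction on $k$, using \eqref{GN} and Proposition \ref{conormal}.
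\end{proof}

In particular, $u$ is smooth in $M$ outside $\mcq$ and the fronts. We take a coordinate box $B\Subset M$ around $q$ on which $\psi_0=\psi=1$. We choose $\Omega_q$ so small that the geodesics of $\mcq$ joining $\Gamma$ to points of $\Omega_q$ lie in $B$. From now on, $\mci^\sigma$ means $\mci^\sigma(\mcq)$ on $\Omega_q$ away from the fronts. Thus $I^\mu=\mci^{|\alpha|+5/2}$.

\subsection{The Expansion at $\Gamma$}

Suppose that $u=U+w$, with $U\in\mck^a$, $w\in\mcr^{a,\gamma}$, $a_j\ge0$ and $\gamma\ge0$. Then
\begin{equation}\label{defS}
S:=F-f(y,U)=w\int_0^1(\p_uf)(y,U+sw)\,ds\ \in\ \mcr^{a,\gamma}.
\end{equation}
Indeed, the $L^2$ bound holds because $u$ and $U$ are locally bounded. The bound in $D_\theta$ follows from Proposition \ref{algebra}(i) and (iii).

\begin{prop}\label{expansion}
For each $\gamma<|\alpha|+2$ we can write $u=U+w$, with $U-v\in\mck^{\alpha+\one}$ and $w\in\mcr^{\alpha,\gamma}$.
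\end{prop}

\begin{proof}
By \eqref{GN}, all $\mcv_D$-derivatives of $F$ lie in $L^p$ for every $p<\infty$. Rescale, and apply Sobolev's inequality with $\log|z_j|$ as a variable near $\Sigma_j$. This shows that the conormal derivatives of $F(\rho z,y'')$ are $O(\rho^{-3/p}|z_j|^{-1/p})$ there, on compact subsets of $D_{1/2}$. Hence $F\in\mcr^{-\frac14\one,-\frac14}$. By \eqref{loceq} and Proposition \ref{remainder}, $u\in\mck^a+\mcr^{a,1}$ with $a_j=\min\{\alpha_j,\frac34\}$.

Now suppose that $u\in\mck^a+\mcr^{a,\gamma}$, with $0\le a_j\le\alpha_j$ and $\gamma\ge0$. Then \eqref{defS} and Proposition \ref{algebra} give $F\in\mck^a+\mcr^{a,\gamma_1}$ for every $\gamma_1<\min\{\gamma,|a|\}$. By Propositions \ref{two} and \ref{remainder},
\[
u-v\in\mck^{a+\one}+\mcr^{a+\one,\gamma_2}\qquad\text{for every }\gamma_2<\min\{\gamma,|a|\}+2 .
\]
So we may replace $a_j$ by $\min\{a_j+1,\alpha_j\}$ and $\gamma$ by $\gamma_2$. Finitely many steps give the result.
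\end{proof}

The function $U-v$ is continuous, and $w$ tends to zero as $r\to0$ in $D_{3/4}$. So the limit $h$ in Theorem \ref{bounded} exists and equals $(U-v)|_\Gamma$, which is smooth.

\subsection{The Wave on $\mcq$}

\begin{prop}\label{born}
Let $u=U+w$, with $U\in\mck^\alpha$, $w\in\mcr^{\alpha,\gamma}$ and $\gamma>0$. Suppose that $E_+(\psi_0f(y,U))\in\mci^{\sigma_0}$, where $\gamma+\frac12<\sigma_0<\gamma+\frac32$. Then
\[
u\in\mci^{\sigma_0},\qquad u-E_+(\psi_0f(y,U))\in\mci^{\sigma_0+1}.
\]
\end{prop}

\begin{proof}
Work in a sector as in Section \ref{sector}, contained in $B$. Choose $0<\gamma'<\gamma$ with $\sigma_0<\gamma'+\frac32$, and then $\gamma''\in(\gamma',\gamma)$. By \eqref{loceq}, \eqref{defS} and Proposition \ref{remainder},
\[
u-E_+(\psi_0f(y,U))=\tilde v+E_+(\psi_0S)=\tilde v+\Phi+w',
\]
where $\Phi\in\sum\mci^{\alpha_j+1}(\Sigma_j)$ and $w'\in\mcr^{\alpha,\gamma''+2}$. In the sector, $\tilde v$, $U$ and $\Phi$ lie in $\mcj^{\infty,0}$, and
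\[
Pw=S+G,\quad G=f(y,U)-PU;\qquad Pw'=S+G',\quad G'=-P\Phi .
\]

We first obtain weighted conormal bounds by interpolation. By Propositions \ref{conormal} and \ref{local}, the functions $w,S,w'$ lie in $I_k(\mcv)$ for all $k$. After rescaling, all their conormal derivatives are therefore $O(\rho^{-3/2})$ in $L^2$. The functions themselves are $O(\rho^\gamma)$, $O(\rho^\gamma)$ and $O(\rho^{\gamma''+2})$ in $L^2$. Sobolev interpolation in the variables $(\log|x|,s,\omega)$ gives
\[
w,S\in\mcj^{-1/2,\gamma'},\qquad w'\in\mcj^{-1/2,\gamma'+2}.
\]
Similarly, the rescaled $G$ and $G'$ are $O(\rho^{-2})$ in $C^\infty$. By the two equations above, they are $O(\rho^{\gamma-2})$ and $O(\rho^{\gamma''})$ in $H^{-2}$. Hence
\[
G\in\mcj^{\infty,\gamma'-2},\qquad G'\in\mcj^{\infty,\gamma'}.
\]

Lemma \ref{translemma}(a) now gives $w\in\mcj^{1/2,\gamma'}$. For $\sigma>0$, \eqref{defS} and Proposition \ref{algebra}(i) show that $w\in\mcj^{\sigma,\gamma'}$ implies $S\in\mcj^{\sigma,\gamma'}$. Iterating, we get
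\[
w,S\in\mcj^{\sigma,\gamma'}\qquad\text{for all }\sigma<\gamma'+\tfrac12 .
\]
Repeated use of Lemma \ref{translemma}(a) for $w'$ then gives $w'\in\mcj^{\sigma,\gamma'+2}$ for all $\sigma<\gamma'+\frac32$. In particular $w'$ has order $\sigma_0$ on $\mcq$, and so $u\in\mci^{\sigma_0}$.

We can now apply Lemma \ref{translemma}(b) to $w$, with $\sigma'=\sigma_0$ and $\sigma=\sigma_0-1$; the sector may be shortened so that $u$ is known to have order $\sigma_0$ on it, and $\Omega_q$ is shrunk once for this purpose. We obtain $w\in\mcj^{\sigma_0,\gamma'}$, and hence $S\in\mcj^{\sigma_0,\gamma'}$. Since $\sigma_0+1<\gamma'+\frac52$, one more application of part (a) gives $w'\in\mcj^{\sigma_0+1,\gamma'+2}$.
\end{proof}

\subsection{The Proofs of Theorems \ref{main} and \ref{bounded}}

Take $U$ from Proposition \ref{expansion}, with $|\alpha|+1<\gamma<|\alpha|+2$. Since $f(y,U)\in\mcb^\alpha$, Proposition \ref{emit} allows us to apply Proposition \ref{born} with $\sigma_0=|\alpha|+\frac52$. Thus
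\begin{equation}\label{reduced}
u\in I^\mu,\qquad u-E_+(\psi_0f(y,U))\in I^{\mu-1}.
\end{equation}

Let $\mcm=\mcm_1+\mcm_2+\mcm_3$ be the ideal of $\mcb^\alpha$ on $B$ given by Proposition \ref{algebra}(ii). By Proposition \ref{emit}, changing $f(y,U)$ on $B$ by an element of $\mck^\alpha+\mcm$ changes its contribution by an element of $I^{\mu-\kappa}$. Replacing $\psi_0$ by $\psi$ changes it by a smooth function.

The ideal $\mcm$ contains $y_1,y_2,y_3$, and hence $v_j-\nu_j$. It also contains $U-v-h$. To see this, set $y_1,y_2,y_3$ equal to zero one after another in $U-v\in\mcb^{\alpha+\one}$; the $j$th difference lies in $\mcm_j$. By Taylor's formula and Proposition \ref{algebra}(i),
\[
f(y,U)-f(0,y'',h+\nu_1+\nu_2+\nu_3)\in\mcm .
\]
Together with \eqref{reduced}, this proves \eqref{formula2}.

Now assume that each wave is continuous, in which case we put $J_j=0$, or has a jump as in Theorem \ref{bounded}. Put $\nu_j^0=\nu_j-\nu_j(0^-,y'')$. Then $u_\Gamma=h+\sum\nu_j(0^-,y'')$ and $h+\sum\nu_j=u_\Gamma+\sum\nu_j^0$. Suppressing the variables $(0,y'')$, we have
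\[
\sum_{I\subset\{1,2,3\}}(-1)^{3-|I|}f\Big(u_\Gamma+\sum_{j\in I}\nu_j^0\Big)=\nu_1^0\nu_2^0\nu_3^0\int_{[0,1]^3}(\p_u^3f)\Big(u_\Gamma+\sum_js_j\nu_j^0\Big)ds .
\]
The terms on the left with $|I|<3$ lie in $\mck^\alpha$.

We claim that $\nu_j^0(\nu_j^0-J_j)\in\mcm_j$. If $\alpha_j>0$, then $(\nu_j^0)^2\in y_j\mcb^\alpha+\mca^{2\alpha_j^-}$. This lies in $\mcm_j$ when $\kappa\le1$ and $\alpha_j+\kappa\le2\alpha_j^-$, as is the case for the $\kappa$ of Theorem \ref{main}. For a jump, $\nu_j^0-J_jH(y_j)\in\mca^\delta$ for some $\delta\in(0,1)$, and the claim holds for $\kappa\le\delta$.

Modulo $\mcm$, we may therefore replace $\nu_j^0$ by $J_j$ inside the integral, which becomes the constant $c$ of \eqref{cjump}. Finally, $\nu_1^0\nu_2^0\nu_3^0-v_1v_2v_3\in\mck^\alpha+\mcm$. This proves \eqref{formula} in both theorems. Where $\eta_1\eta_2\eta_3\ne0$, the principal symbol of $\psi cv_1v_2v_3$ is $c$ times the product of the symbols of the $\nu_j$. So the statement on ellipticity follows from Proposition \ref{emit}. \qed

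\subsection{The Proof of Theorem \ref{quad}}

The function $u_\Gamma$ does not depend on our choices. So we may shrink $N$ until
\[
f=f_0(y)+f_1(y)u+\tfrac12f_2(y)u^2
\]
near the graph of $u_\Gamma$. Write $\{j,k,\ell\}=\{1,2,3\}$. Let $\mck'$ be the sum of the six spaces with exponent $\alpha_j+1$ in $y_j$, $\alpha_k$ in $y_k$, and $\infty$ in $y_\ell$. Let $\mck''$ be the same sum with each finite exponent raised by one.

By Proposition \ref{expansion}, $U=v+\sum_{j<k}U_{jk}$, where $U_{jk}\in\mcb^{\alpha+\one}$ is smooth in $y_\ell$. The function $U$ is continuous and equals $u_\Gamma$ on $\Gamma$. Expanding the square and using Proposition \ref{algebra}(i), we find that near $\Gamma$
\begin{equation}\label{square}
f(y,U)\in f_2\sum_{j<k}v_jv_k+f_2\sum_{j<k}U_{jk}v_\ell+\mck'+\mcb^{\alpha+\one}.
\end{equation}
Here $U_{jk}v_\ell\in\mcb^{\alpha+e_j+e_k}$, and $\mck^{\alpha+e_j+e_k}\subset\mck'$. An element of $\mcb^\alpha$ that vanishes near $\Gamma$ lies in every $\mcr^{\alpha,\gamma}$. So Proposition \ref{algebra}(iii) and \eqref{defS} give
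\[
F\in f_2\sum_{j<k}v_jv_k+\mck'+\mcr^{\alpha,\gamma}\qquad\text{for all }\gamma<|\alpha|+2 .
\]

Let $v_j^*=\int_0^{y_j}v_j\,dy_j$ and $W_{jk}=\psi_0f_2b_{jk}^{-1}v_j^*v_k^*$. By \eqref{nf}, $PW_{jk}-\psi_0f_2v_jv_k\in\mck'$. Propositions \ref{two} and \ref{remainder} now give, for any $\gamma<|\alpha|+4$, a new decomposition
\[
u=U+w,\qquad U\in v+\sum_{j<k}W_{jk}+\mck'',\qquad w\in\mcr^{\alpha,\gamma}.
\]
Apply \eqref{square} to this $U$. On $B$ we obtain
\[
f(y,U)\equiv f_2\sum_{j<k}W_{jk}v_\ell\equiv c_2^2\sum_{j<k}\tilde\nu_j\tilde\nu_k\nu_\ell
\]
modulo $\mck^\alpha$ and spaces $\mcb^a$ with $|a|=|\alpha|+3$. The second congruence uses $y_i\mcb^a\subset\mcb^{a+e_i}$ and $b_{jk}|_\Gamma=1$. The terms on the right lie in $\mcb^{\alpha+e_j+e_k}$. So the first assertion follows from Propositions \ref{emit} and \ref{born}, with $\sigma_0=|\alpha|+\frac92$ and $|\alpha|+3<\gamma<|\alpha|+4$.

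The principal symbol of the source is the product of the symbols of the $\nu_j$, multiplied by
\[
-c_2^2\Big(\frac1{\eta_1\eta_2}+\frac1{\eta_1\eta_3}+\frac1{\eta_2\eta_3}\Big)=-c_2^2\,\frac{\eta_1+\eta_2+\eta_3}{\eta_1\eta_2\eta_3}.
\]
On the cone \eqref{null} we have $(\eta_1+\eta_2+\eta_3)^2=|\eta'|^2\ne0$. This proves ellipticity. \qed

\section{Appendix: The Proof of Proposition \ref{conormal}}

\subsection*{The backward cone}
Fix $\theta\in(\frac12,\frac34]$. In $D_\theta$, the function $E_+G$ depends only on the values of $G$ in $D_\theta$. After a homogeneous cutoff, split $G$ into pieces $G_{j,\rho}$ that are supported where $r\sim\rho$ and stay away from the fronts other than $\Sigma_j$. Take $j=1$ and let
\[
\mcu=\{y_1\p_1,\ \rho\p_2,\ \rho\p_3,\ \p_{y''}\}.
\]
The $\mcu$-derivatives of $G_{1,\rho}$ of order at most $k$ are bounded in $L^2$, uniformly in $\rho$. In $D_\theta$, the function $E_+G_{1,\rho}$ is supported where $r\le C\rho$. By \eqref{comm} and the commutator method, its $\mcu$-derivatives of order at most $k$ satisfy \eqref{energy} there. So those of order at most $k+1$ are $O(\rho)$ in $L^2$. On $\{r\le C\rho\}$, the fields of $\mcv_D$ are combinations of those of $\mcu$, with coefficients whose b-derivatives are bounded. Summing over $\rho$ gives $E_+G\in I_{k+1}(\mcv_D)$.

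\subsection*{A normal form}
Fix $\{j,k,\ell\}=\{1,2,3\}$. The generators of $\Sigma_j$ through $\Gamma$ form a hypersurface $\Lambda_j$ of $\Sigma_j$. They are null and normal to $\Gamma$. So $\Theta$ vanishes on $\Lambda_j$, and by the Gauss lemma so does $d(\Theta|_{\Sigma_j})$. The Hessian of $\Theta|_{\Sigma_j}$ at $q$ is negative semidefinite of rank one. Thus $\Theta|_{\Sigma_j}=-\zeta_j^2$, where $\zeta_j$ is a defining function of $\Lambda_j$.

On $\Sigma_j\cap\Sigma_k$, both $\zeta_j$ and $\zeta_k$ define $\Gamma$ and have the same square. So we can choose their signs to make them agree there. Let $x_3$ be a common smooth extension. Then $\Theta+x_3^2=ey_jy_k$ with $e$ smooth, and $e(q)\ne0$ because the Hessian of $\Theta$ has rank three. In the coordinates $(x_1,x_2,x_3,y'')$, with $x_1=ey_j$ and $x_2=y_k$,
\begin{equation}\label{cone}
\Sigma_j=\{x_1=0\},\qquad\Sigma_k=\{x_2=0\},\qquad\Theta=x_1x_2-x_3^2 .
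\end{equation}
Derivatives now refer to these coordinates. Put
\[
P_*=4\p_1\p_2-\p_3^2,\qquad V_i=2x_i\p_i+x_3\p_3\ \ (i=1,2),\qquad\mcu=\{V_1,V_2,\p_{y''}\}.
\]
We claim that
\begin{equation}\label{structure}
P=c_0P_*+\sum_{V\in\mcu}L_VV+L,\qquad c_0(q)\ne0 .
\end{equation}

We compute with principal symbols, modulo the ideal $\mathfrak I$ generated by those of $P_*$ and $\mcu$. Since the fronts are characteristic, the coefficient of $\xi_i^2$ is divisible by $x_i$ for $i=1,2$. Also $2x_i\xi_i\equiv-x_3\xi_3$ and $4\xi_1\xi_2\equiv\xi_3^2$. So the symbol of $P$ is congruent to $\xi_3\sigma(X)$, for some smooth vector field $X=\sum_{i\le3}A_i\p_i$.

At $\xi=d\Theta$, the symbols of $P$, $P_*$ and $\mcu$ are multiples of $\Theta$. Hence $x_3X\Theta=e_1\Theta$ with $e_1$ smooth. Setting $x_3=0$ shows that $e_1$ is divisible by $x_3$. After subtracting a multiple of $V_1$ from $X$, we may therefore assume that
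\[
X\Theta=A_1x_2+A_2x_1-2A_3x_3=0 .
\]
Then $A_3$ vanishes where $x_1=x_2=0$. It follows that $X$ is a smooth combination of
\[
X_1=2x_3\p_1+x_2\p_3,\qquad X_2=2x_3\p_2+x_1\p_3,\qquad x_1\p_1-x_2\p_2=\tfrac12(V_1-V_2).
\]
Finally, $\xi_3\sigma(X_1)=2\xi_1\sigma(V_2)-x_2\sigma(P_*)\in\mathfrak I$, and similarly for $X_2$. This gives the decomposition \eqref{structure}. We have $c_0(q)\ne0$ because $V_1,V_2$ vanish on $\Gamma$, while the symbol of $P$ does not vanish identically on $N^*_q\Gamma$.

The fields of $\mcu$ commute, and $[P_*,V_i]=2P_*$. So \eqref{structure} implies \eqref{complete}.

\subsection*{The forward cone}
Let $\mcv_\ell\supset\mcv$ consist of the b-vector fields tangent to $\Sigma_j$, $\Sigma_k$ and $\{\Theta=0\}$. It is spanned over $C_b^\infty$ by $\mcu$ and
\[
W=r^{-1}\Theta\,\p_3 .
\]
Indeed, multiples of $\mcu$ remove all components except that of $\p_3$, and tangency forces this component to vanish on $\{\Theta=0\}$.

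Choose a partition of unity $\chi_1+\chi_2+\chi_3=1$, homogeneous of degree zero in $y'$, with $\chi_\ell=0$ in a conic neighborhood of $\Sigma_\ell$. If $G\in I_k(\mcv)$, then $\chi_\ell G\in I_k(\mcv_\ell)$. It suffices to show that $\phi=E_+(\chi_\ell G)$ belongs to $I_{k+1}(\mcv_\ell)$.

The fields of $\mcu$ are tangent to $\Gamma$. So $\mcu$-derivatives that lie in $L^2$ outside $\Gamma$ are also distributional derivatives on $M$, as the cutoffs $1-\chi(r/\eps)$ show. By the commutator method, the $\mcu$-derivatives of $\phi$ of order at most $k$ lie in $H^1$. This controls the monomials in $\mcu$ and $W$ of order at most $k+1$ that contain at most one factor $W$.

For the other monomials we use the identity
\[
x_1x_2P_*=V_1V_2-x_3\p_3(V_1+V_2-1)-\Theta\p_3^2 .
\]
Multiply it by $\Theta/r^2$, and note that $r^{-2}x_1x_2\Theta$ times any smooth vector field lies in $\mcv_\ell$. With \eqref{structure} we get
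\[
W^2=-\frac{x_1x_2\Theta}{c_0r^2}\,P+\sum_{V\in\mcu}Y_VV+Y,
\]
where $Y_V$ and $Y$ have order one in $\mcv_\ell$. Consider a monomial of order $d\le k+1$ with $i\ge2$ factors $W$, applied to $\phi$. By this formula, it is a combination of three kinds of terms:
\begin{itemize}
\item $\mcv_\ell$-derivatives of $\chi_\ell G$ of order at most $d-2$;
\item monomials of order $d$ with fewer than $i$ factors $W$, applied to $\phi$;
\item monomials of lower order, applied to $\phi$.
\end{itemize}
Induction on $d$ and $i$ completes the proof. \qed

\medskip
The same estimates give bounded solutions, also when the Sobolev regularity of the waves is far below $n/2$.

\begin{prop}\label{exist}
Let $v_j\in\mcb^{\alpha_j}(\Sigma_j)$, $\alpha_j\ge0$, solve $Pv_j=0$. Let $f\in C^\infty(N\times\mr)$ vanish for $y$ outside a compact set $K\subset N$. For small $\eps$, the equation $u=v+\eps E_+f(y,u)$ has a solution in $L^\infty_{\loc}(N)$.
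\end{prop}

\begin{proof}
Let $k=3n$ and $\mathcal X=L^\infty\cap H^{1/4}\cap I_k(\mcv)$. Then $v\in\mathcal X$ locally. By \eqref{GN}, $u\mapsto f(y,u)$ maps bounded subsets of $\mathcal X$ to bounded subsets.

Let $G\in\mathcal X$ be supported in $K$. By Hardy's inequality and interpolation, $\chi_\ell G\in H^{1/4}$. Use the coordinates \eqref{cone}, with $x_1+x_2$ as time. On each time slice, $\phi=E_+(\chi_\ell G)$ is bounded in $H^{5/4}$. By the commutator method, it also has $k$ derivatives in $y''$ bounded in $L^2$. A slice has only two further variables, and $\frac2{5/4}+\frac{n-3}k<2$. So the anisotropic Sobolev inequality gives $\phi\in L^\infty$.

Together with Proposition \ref{conormal}, this shows that $E_+$ is bounded on $\mathcal X$, locally in $N$. For small $\eps$, the map $u\mapsto v+\eps E_+f(y,u)$ therefore preserves the unit ball around $v$ in $\mathcal X$, taken over a neighborhood of $K$. This ball is closed in $L^2$, and the map is a contraction for the $L^2$ norm.
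\end{proof}

\end{document}
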